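# Smooth center manifolds for differential equations with state-dependent delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Center manifolds of equations with state-dependent delay are known to be $C^1$. Higher smoothness, which normal form theory requires, has remained open. We prove that a retarded equation with $C^k$ coefficients has a $C^k$ center manifold at an equilibrium. The proof also covers evolution equations with an unbounded linear part, such as diffusion. We further construct smooth center manifolds for neutral equations with state-dependent delay, and around periodic orbits of retarded equations.

## 1. Introduction

### Known results

Write $u_t(\theta)=u(t+\theta)$ for $\theta\in I=[-h,0]$. An equation such as $u'(t)=g\big(u(t-\tau(u(t)))\big)$ has the form $u'(t)=F(u_t)$, but $F$ is not even locally Lipschitz on $C(I)$. The classical center manifold theorem therefore does not apply.

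For such equations in $\mathbb R^n$, Walther [21] constructed a $C^1$ semiflow on a solution manifold, and Krisztin [10] obtained $C^k$ unstable manifolds. Lipschitz center manifolds at equilibria were constructed by Hartung, Krisztin, Walther and Wu [6]. The best published regularity is $C^1$, due to Krisztin [11]; see also Stumpf [19]. There is a real obstruction to the usual proof: the solution manifold and local stable manifolds need not be better than $C^1$ (Krisztin and Walther [13]).

Higher smoothness of center manifolds is raised in [6]. It is stated as open by Calleja, Humphries and Krauskopf [2] and by Sieber [17], and as not completely settled in [8]. Sieber gives a partial justification of normal form computations that avoids it. To my recollection Krisztin announced higher smoothness at equilibria in a 2006 conference talk, but I know of no published proof.

Less is known in three neighbouring settings.

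- For parabolic equations with state-dependent delay there is a $C^1$ semiflow [12]. The smooth center manifold theorem of Janssens [9] requires $F$ to be smooth on continuous functions.
- Smooth center manifolds at periodic orbits are known under the same restriction [15].
- For neutral equations with state-dependent delay, I know of no center manifold theorem of any regularity.

### Results

Let $Y,Z$ be real Banach spaces. Write $C^j=C^j(I;Y)$, with norm $\|\cdot\|_j$.

**Definition.** Let $U\subset C^1$ be open. A map $F:U\to Z$ is *mildly $C^k$* if:

(a) $F$ is continuously Fréchet differentiable;

(b) for $1\le j\le k$ there is a continuous map $D^jF:(U\cap C^j)\times(C^{j-1})^j\to Z$, multilinear in the last $j$ arguments, which is the $j$-th derivative of $F$ on every finite-dimensional affine subspace of $C^j$.

If $\dim Y<\infty$, then (a) follows from (b), because $C^1\subset C^0$ is compact. The standard hypothesis of [1, 17] implies this one.

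Direct differentiation shows that the definition covers arbitrarily nested delays,
$$F(\varphi)=g(y_1,\dots,y_m),\qquad y_i=\varphi\big(-\tau_i(y_1,\dots,y_{i-1})\big),$$
with $g,\tau_i$ of class $C^k$ and $0\le\tau_i\le h$. It also covers the neural field of [18] with a transmission delay that depends smoothly on the local potential.

We consider two classes of equations with $F(0)=0$.

**(Ret)** $\;u'(t)=Bu(t)+F(u_t)$.

Here $B$ generates a $C_0$-semigroup $S$ on $Y$ that is norm continuous for $t>0$. Let $\mathcal A$ be the generator of the linearized equation on $C^0$. We assume that $\sigma(\mathcal A)\cap i\mathbb R$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity. All these assumptions are automatic if $Y=\mathbb R^n$. Solutions are classical and $C^1$.

**(Neu)** $\;u'(t)=F(u_t,u_t')$ in $Y=\mathbb R^n$.

We assume $\|D_2F(\varphi,\psi)\|_{\mathcal L(C^0,Y)}\le\kappa<1$ on a $C^1$-neighbourhood of $0$. Again $\mathcal A$ is the generator of the linearized equation on $C^0$. Solutions are $C^2$. For discrete delays, the assumption holds if the norms of the linearized coefficients of the delayed derivatives sum to less than one. The delays may depend on both $u$ and $u'$.

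In both cases let $P$ be the spectral projection of $\mathcal A$ for the imaginary axis. Put $E=PC^0$ and $A=\mathcal A|_E$. We write $C^{k-1,1}$ for $C^{k-1}$ with locally Lipschitz derivatives.

**Theorem 1 (equilibria).** Let $k\ge2$ and let $F$ be mildly $C^k$ near $0$. There are a ball $O\subset E$ about $0$, maps $\Phi:O\to C^1$ and $f:O\to E$, and $r>0$ with the following properties.

1. The maps $f$ and $(\xi,\theta)\mapsto\Phi(\xi)(\theta)$ are $C^k$ in case (Ret) and $C^{k-1,1}$ in case (Neu). If $B$ is bounded, or in case (Neu), $\Phi$ has this regularity as a map into $C^1$.
2. $P\Phi(\xi)=\xi$, $\;\Phi(\xi)=\xi+o(|\xi|)$ in $C^0$, and $f(\xi)=A\xi+o(|\xi|)$.
3. If $c'=f(c)$ in $O$, then $\Phi(c(t))=u_t$ for a solution $u$.
4. Let $u$ be a solution on $\mathbb R$ with $\sup_t\|u_t\|_1\le r$, or $\sup_t\|u_t\|_2\le r$ in case (Neu). Then $c(t)=Pu_t$ solves $c'=f(c)$ in $O$, and $u_t=\Phi(c(t))$.

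The case $Y=\mathbb R^n$ of (Ret) settles the open problem, with no loss of derivatives. Parameters are included by appending the equation $p'=0$.

**Theorem 2 (periodic orbits).** Let $Y=\mathbb R^n$, and let $F$ be mildly $C^j$ for all $j$. Let $\gamma$ be a nonconstant periodic solution of $x'(t)=F(x_t)$ with $d$ Floquet multipliers on the unit circle, counted with multiplicity. Put $\Gamma=\{\gamma_t:t\in\mathbb R\}$.

For every finite $k\ge1$ there is a $d$-dimensional $C^k$ submanifold of $C^1$ that contains $\Gamma$ and is tangent along $\Gamma$ to the center Floquet spaces. It has a parametrization carrying a $C^k$ vector field whose integral curves give solutions $t\mapsto x_t$. It contains every solution on $\mathbb R$ that stays sufficiently $C^1$-close to $\Gamma$.

### Method

The starting point is the approach of Spek, Kuznetsov and van Gils [18], which builds on [3, 9]. They treat the nonlinearity as a $Y$-valued forcing of a linear delay equation with unbounded $B$. They then pass from forcing to state through $y\mapsto e^{\mu\theta}\Delta(\mu)^{-1}y$, where $\Delta$ is the characteristic operator. That step is linear, so it survives state dependence.

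We take the forcing itself as the unknown and estimate its derivatives jointly in time and in the center coordinate. One difficulty remains: $DF(\varphi)-DF(0)$ is not small on $C^0$, since evaluations at distinct points are at distance $2$. We therefore split the response to the forcing into a part that gains a derivative and a part on which the nonlinearity contracts.

Several standard ideas are also used. Weighted spaces come from [20], and the use of whole trajectories from [5]. Bounding a high norm while contracting in a low norm appears in [14, 16, 22]. The last derivative is obtained by fibre contraction [7].

## 2. The chain rule

A *$C^k$ family* is a jointly $C^k$ map $\varphi(p,\theta)$, with $\theta\in I$ and $p$ in an open subset of a Euclidean space.

**Lemma 3.** (i) If $F$ is mildly $C^k$ and $\varphi$ is a $C^k$ family in $U$, then $p\mapsto F(\varphi(p))$ is $C^k$. For $1\le|\beta|\le k$, the usual Faà di Bruno formula holds:
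$$\partial^\beta F(\varphi)=DF(\varphi)\partial^\beta\varphi+\sum_{j\ge2}\ \sum_{\substack{\beta_1+\dots+\beta_j=\beta\\ \beta_i\ne0}}C_{\beta_1\dots\beta_j}\,D^jF(\varphi)(\partial^{\beta_1}\varphi,\dots,\partial^{\beta_j}\varphi).\tag{1}$$

(ii) Conversely, let $\dim Y<\infty$. Suppose that for each $j\le k$, $F$ maps $C^j$ families to $C^j$ functions. Suppose also that the derivatives of order $j$ at $p$ are given by a fixed continuous function of the jet
$$(\partial^\beta\varphi(p))_{|\beta|\le j}\in(U\cap C^j)\times\prod_{\beta\neq0}C^{j-|\beta|}.$$
Then $F$ is mildly $C^k$.

*Proof.* (i) On a cube, approximate $\varphi$ in the joint $C^k$ norm by its Bernstein polynomials in $p$. Each takes values in a finite-dimensional subspace of $C^k$, so (1) holds for it. Since $|\beta_i|+j-1\le k$, the right sides converge uniformly, by (b).

(ii) Apply the hypothesis to $\varphi+\sum p_iv_i$. Its jet at $0$ is $(\varphi,v_1,\dots,v_j,0,\dots)$, with each $v_i$ regarded in $C^{j-1}$. This gives the continuous map in (b), and multilinearity extends by density. ∎

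Continuity and multilinearity also give the local bound
$$|D^jF(\varphi)(v_1,\dots,v_j)|\le C\prod_i\|v_i\|_{j-1}\qquad\text{for small }\|\varphi\|_j.\tag{2}$$
An additional real argument of $F$ is treated as a constant function.

## 3. A fixed point theorem

Let $\mathcal B^l_\nu$ be the space of $C^l$ functions on $\mathbb R$ with
$$\|z\|_{l,\nu}=\max_{i\le l}\ \sup_t e^{-\nu|t|}|z^{(i)}(t)|<\infty.$$
We repeatedly use the following fact: a locally uniformly convergent sequence that is bounded in $\mathcal B^0_\nu$ converges in $\mathcal B^0_{\nu'}$ for every $\nu'>\nu$.

Fix $k\ge2$, $\eta_0>0$, a finite-dimensional space $E$, Banach spaces $Z,W,V$, and a bounded linear map $\pi$ from $W$ to a Euclidean space. Suppose that linear maps $\mathcal W$ and $J$ assign to $\xi\in E$ and $z\in\mathcal B^0_{\eta_0}(Z)$ the functions
$$w=\mathcal W(\xi,z):\mathbb R\to W,\qquad c=\pi w,\qquad v=Jz:\mathbb R\to V.$$
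Assume the following for $0\le l\le k$, whenever the right sides are finite.

- **(L1)** $\|w\|_{l+1,\nu}\le C_\nu(|\xi|+\|z\|_{l,\nu})$ for $0<\nu\le\eta_0$.
- **(L2)** $\|w_t\|_{l+1}\le C(|c(t)|+\|z\|_{l,0})$ for all $t$.
- **(L3)** $\|v\|_{l,\nu}\le\|z\|_{l,\nu}$ for $0\le\nu\le\eta_0$.

One further condition is optional.

- **(L4)** For each $\epsilon>0$, $\;\|v\|_{l,\eta_0}\le\epsilon\|z\|_{l,\eta_0}+C_\epsilon\|z\|_{0,\eta_0}$.

Let $H(t,\varphi,\psi)\in Z$ be mildly $C^k$ for $t\in\mathbb R$ and $(\varphi,\psi)$ in a ball about $0$ in $C^1(I;W\times V)$. Assume $H(t,0,0)=0$. Put $H_\delta(t,\cdot)=\delta^{-1}H(t,\delta\,\cdot)$, and let $D$ denote differentiation in $(\varphi,\psi)$.

Assume there is $\kappa\ge0$ with $q:=\kappa e^{\eta_0h}<1$ such that, for every $R$, the following hold for small $\delta$. They hold uniformly in $t$, with some $0<\omega=\omega_R(\delta)\to0$ as $\delta\to0$.

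- **(H1)** If $\|\varphi\|_1,\|\psi\|_1\le R$, then
$$|DH_\delta(t,\varphi,\psi)(\varphi_1,\psi_1)|\le\omega\|\varphi_1\|_1+\kappa\|\psi_1\|_0.$$
- **(H2)** If $\|\varphi\|_{k+1},\|\psi\|_k\le R$, $\;i+j\le k$ and $(i,j)\ne(0,0),(0,1)$, then
$$\big|\partial_t^iD^jH_\delta(t,\varphi,\psi)\big((\varphi_1,\psi_1),\dots,(\varphi_j,\psi_j)\big)\big|\le\omega\prod_{a=1}^j\big(\|\varphi_a\|_{i+j}+\|\psi_a\|_{i+j-1}\big).$$

Integrating (H1) gives
$$|H_\delta(t,\varphi,\psi)|\le\omega R+\kappa\|\psi\|_0.\tag{3}$$

Fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ for $|c|\le1$ and to $0$ for $|c|\ge2$. Define
$$\mathcal T(\xi,z)(t)=\chi(c(t))\,H_\delta(t,w_t,v_t),$$
with value $0$ when $|c(t)|\ge2$.

Take $R=4C+1$, with $C$ from (L2). If $\|z\|_{l,0}\le1$ and $|c(t)|\le3$, then $\|w_t\|_{l+1},\|v_t\|_l\le R$. Thus, for small $\delta$, $\mathcal T$ is defined whenever $\|z\|_{1,0}\le1$.

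**Proposition 4.** For every sufficiently small $\delta$ there is $\varepsilon>0$ such that:

1. For each $\xi\in E$, the equation $z=\mathcal T(\xi,z)$ has exactly one solution $z(\xi,\cdot)$ with $\|z\|_{1,0}\le\varepsilon$.
2. The functions $z,v,w,\partial_tw$ are $C^{k-1,1}$ in $(\xi,t)$. Under (L4) they are $C^k$.
3. $z(0,\cdot)=0$ and $\|z(\xi,\cdot)\|_{0,\eta_0}=o(|\xi|)$.

*Proof.* Put $\eta=\eta_0/(k+1)$.

**Step 1: contraction.** Let $\|z\|_{1,0}\le\varepsilon\le1$. For a variation $\dot z$, put $\dot w=\mathcal W(0,\dot z)$ and $\dot v=J\dot z$. The derivative of $\mathcal T$ in $z$, taken pointwise in $t$, is
$$\Lambda\dot z=\big(D\chi(c)\pi\dot w\big)H_\delta+\chi(c)\,DH_\delta(\dot w_t,\dot v_t).$$
By (L1), (L3), (H1) and (3), $\Lambda$ has norm at most $q+C(\omega+\varepsilon)$ on both $\mathcal B^0_{k\eta}$ and $\mathcal B^0_{\eta_0}$. For small $\omega$ and $\varepsilon$ this is at most $q'=(1+q)/2<1$.

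Integrating along segments shows that $\mathcal T(\xi,\cdot)$ is $q'$-Lipschitz for $\|\cdot\|_{0,\eta_0}$ on the set $\|z\|_{1,0}\le\varepsilon$. This proves uniqueness.

**Step 2: an invariant set.** Put $\varepsilon_m=K^{m+1}\omega$ for $-1\le m\le k$, where $K\ge1$ is chosen below. Assume $\varepsilon_k\le1$. The constants $C$ in this step do not depend on $K$ or $\delta$.

Let $\mathcal K$ be the set of $z\in C^k(E\times\mathbb R;Z)$ with
$$|\partial_\xi^\alpha\partial_t^lz(\xi,t)|\le\varepsilon_{|\alpha|+l}\,e^{|\alpha|\eta|t|}\qquad(|\alpha|+l\le k).\tag{4}$$

Let $z\in\mathcal K$. Since $k\eta<\eta_0$, the map $\xi\mapsto z(\xi,\cdot)$ is $C^{k-l}$ into $\mathcal B^l_{\eta_0}$. Hence $\partial_\xi$ commutes with $\mathcal W$ and $J$, and $v,w,\partial_tw$ are $C^k$. By Lemma 3, $\mathcal Tz$ is $C^k$.

Where $|c(\xi,t)|\le3$, we have
$$\|\partial_\xi^\alpha w_t\|_{k+1-|\alpha|}+\|\partial^\alpha_\xi v_t\|_{k-|\alpha|}\le Ce^{|\alpha|\eta|t|}.\tag{5}$$
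For $w$ this follows from (L2) if $\alpha=0$, and from (L1) with $\nu=|\alpha|\eta$ otherwise. For $v$ it follows from (L3).

Write $\partial^\beta=\partial_\xi^\alpha\partial_t^l$ and $m=|\alpha|+l\le k$. Condition (L3) also gives
$$\|\partial^\beta v_t\|_0\le e^{\eta_0h}\varepsilon_me^{|\alpha|\eta|t|}.\tag{6}$$

Expand $\partial^\beta[H_\delta(t,w_t,v_t)]$ by (1). The term $DH_\delta(\partial^\beta w_t,\partial^\beta v_t)$ is bounded by (H1), (5) and (6). Every other term is covered by (H2). Its directions $\partial^{\beta_a}(w_t,v_t)$ satisfy $|\beta_a|+i+j\le k+1$, so (5) applies to them, and their weights multiply to $e^{|\alpha|\eta|t|}$. Using (3) when $m=0$, we obtain
$$|\partial^\beta[H_\delta(t,w_t,v_t)]|\le(q\varepsilon_m+C\omega)e^{|\alpha|\eta|t|}.$$

Also $|\partial^\beta[\chi(c)]|\le Ce^{|\alpha|\eta|t|}$ by (5). Leibniz's rule now gives
$$|\partial^\beta\mathcal Tz|\le(q\varepsilon_m+C\varepsilon_{m-1})e^{|\alpha|\eta|t|}=(q+C/K)\,\varepsilon_me^{|\alpha|\eta|t|}.$$
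Choose $K\ge C/(1-q)$. Then take $\delta$ so small that $\varepsilon_k\le1$ and Step 1 applies with $\varepsilon=\varepsilon_1$. With these choices $\mathcal T\mathcal K\subset\mathcal K$.

**Step 3: convergence.** Let $z^0=0$ and $z^{n+1}=\mathcal Tz^n$. By Step 1, $z^n(\xi,\cdot)$ converges in $\mathcal B^0_{\eta_0}$, uniformly in $\xi$. On cubes we have the interpolation inequality
$$\|g\|_{C^{k-1}}\le C\|g\|_{C^0}^{1/k}\|g\|_{C^k}^{1-1/k}.$$
Together with (4), it shows that, locally uniformly in $\xi$,
$$\partial_\xi^\alpha z^n\ \text{ converges in }\ \mathcal B^{k-1-|\alpha|}_{\eta_0}\qquad(|\alpha|\le k-1).\tag{7}$$

Since $k\ge2$, the limit $z$ satisfies $\|z\|_{1,0}\le\varepsilon$ and is a fixed point. The functions $z^n,v^n,w^n,\partial_tw^n$ converge locally uniformly and are locally bounded in $C^k$. Their limits are therefore $C^{k-1,1}$.

**Step 4: the last derivative.** Assume (L4), and let $|\alpha|\le k-1$. By (7) and (L1), $\partial^\alpha_\xi w^n$ converges in $\mathcal B_{\eta_0}^{k-|\alpha|}$, locally uniformly in $\xi$. By (4), (7) and (L4), so does $\partial^\alpha_\xi v^n$. Thus all derivatives of $(w^n,v^n)$ of order at most $k$ converge locally uniformly, except possibly the pure $\xi$-derivatives of order $k$.

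In (1), these exceptional derivatives are needed only in the first term. Consequently every $k$-th derivative of $z^{n+1}$ that contains $\partial_t$ converges locally uniformly. For $|\alpha|=k$, the functions $\zeta^n=\partial_\xi^\alpha z^n$ satisfy
$$\zeta^{n+1}=\Lambda_n\zeta^n+g^n,$$
where $\Lambda_n$ is the operator of Step 1 at $z^n$, and $g^n$ converges locally uniformly to some $g$. By (4) and Step 1, $|g^n|\le Ce^{k\eta|t|}$.

Let $\Lambda$ be the operator at $z$. By Step 1, the equation $\zeta=\Lambda\zeta+g$ has a jointly continuous solution with $|\zeta|\le Ce^{k\eta|t|}$. The function $(\Lambda_n-\Lambda)\zeta+g^n-g$ tends to zero locally uniformly, by continuity of $DH$ on $C^1\times C^0$. It is also bounded by $Ce^{k\eta|t|}$. Hence
$$\|\zeta^{n+1}-\zeta\|_{0,\eta_0}\le q'\|\zeta^n-\zeta\|_{0,\eta_0}+o(1),$$
locally uniformly in $\xi$. So $\zeta^n\to\zeta$. Therefore $z\in\mathcal K$, and $v,w,\partial_tw$ are $C^k$ as in Step 2.

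**Step 5: tangency.** Since $\mathcal T(0,0)=0$, we have $z(0,\cdot)=0$. By (7), $\xi\mapsto z(\xi,\cdot)$ is $C^1$ into $\mathcal B^0_{\eta_0}$. Letting $\delta\to0$ in (H1) gives $D_\varphi H(t,0,0)=0$. Differentiating the fixed point equation at $\xi=0$ then gives $\|\partial_\xi z\|_{0,\eta_0}\le q\|\partial_\xi z\|_{0,\eta_0}$, so this derivative vanishes. ∎

## 4. Linear equations

**Lemma 5.** Consider a $T$-periodic linear delay equation with continuous forcing $z$. Suppose it is uniquely solvable forward from data in $C^0$, with
$$\|u_t\|_0\le C\Big(\|u_s\|_0+\sup_{[s,t]}|z|\Big)\qquad(0\le t-s\le T).$$
Suppose the spectrum of its period map $M$ meets the unit circle in finitely many isolated eigenvalues of finite algebraic multiplicity. Let $P$ be their spectral projection.

Then there is $\eta_1>0$ with the following property. For $0<\nu\le\eta_1$, $\xi\in PC^0$ and $z\in\mathcal B^0_\nu$, there is exactly one solution $u=\mathcal U(\xi,z)\in\mathcal B^0_\nu$ with $Pu_0=\xi$. It satisfies $\|u\|_{0,\nu}\le C_\nu(|\xi|+\|z\|_{0,\nu})$.

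*Proof.* Solutions on $\mathbb R$ correspond to sequences $x_n=u_{nT}$ with
$$x_{n+1}=Mx_n+b_n,\qquad\|b_n\|_0\le Ce^{\nu T|n|}\|z\|_{0,\nu}.$$
Choose $\eta_1$ so that $M$ has no further spectrum in $e^{-2\eta_1T}\le|\lambda|\le e^{2\eta_1T}$.

The component $Px_n$ is determined by $\xi$. It obeys the required bound because $M^nP$ grows polynomially in $|n|$. With $P_s,P_u$ the stable and unstable projections, the only choice for the remaining component with the required growth is
$$\sum_{m\ge0}M^mP_sb_{n-1-m}-\sum_{m\ge1}M^{-m}P_ub_{n-1+m}.\qquad∎$$

## 5. Proof of Theorem 1

In each case we construct $w,v,H$ such that $c(t)=Pu_t$, and such that the nonlinear equation becomes $z(t)=H(w_t,v_t)$. Both constructions are translation covariant:
$$w(s+\cdot)=\mathcal W\big(c(s),z(s+\cdot)\big),\qquad v(s+\cdot)=J\big(z(s+\cdot)\big).\tag{8}$$
Thus (L2) follows from (L1).

The map $H$ will be independent of $t$. So (H2) follows from (2) and the identity $D^jH_\delta=\delta^{j-1}D^jH(\delta\,\cdot)$. By (a), condition (H1) follows once we know that $D_\varphi H(0,0)=0$ and that $\|D_\psi H\|_{\mathcal L(C^0,Y)}\le\kappa$ near $0$.

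### The retarded case

Put $L=DF(0)$ and $\tilde F=F-L$. Consider mild solutions of
$$u'=Bu+Lu_t+z.\tag{9}$$
The generator is $\mathcal A\varphi=\varphi'$, with domain
$$\{\varphi\in C^1:\varphi(0)\in D(B),\ \varphi'(0)=B\varphi(0)+L\varphi\}.$$
Its semigroup is norm continuous for $t>h$ [4, §VI.6]. Eventually norm continuous semigroups satisfy $\sigma(e^{t\mathcal A})\setminus\{0\}=e^{t\sigma(\mathcal A)}$ [4, Theorem IV.3.10]. Applying this on $\ker P$ shows that Lemma 5 holds with our projection $P$.

Put $\eta_0=\eta_1/2$, $u=\mathcal U(\xi,z)$ and $c(t)=Pu_t$.

**The center coordinate gains a derivative.** Let $\Delta(\mu)y=\mu y-By-L(e^{\mu\cdot}y)$. Fix a large real $\mu$. Following [18, §2.6], put $(Qy)(\theta)=e^{\mu\theta}\Delta(\mu)^{-1}y$. We claim that a solution of (9) with $u_s=0$ satisfies
$$(\mu-\mathcal A)^{-1}u_t=p(t):=\int_s^te^{(t-\tau)\mathcal A}Qz(\tau)\,d\tau.\tag{10}$$

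Both sides depend continuously on $z\in L^1(s,t)$, so we may assume that $z$ is smooth and vanishes near $s$. Then $p$ is smooth with values in $D(\mathcal A)$, and $p'=\mathcal Ap+Qz$. The function $y=(\mu-\mathcal A)p=(\mu p-p')+Qz$ satisfies $y(s)=0$ and
$$\partial_ty=\mathcal A(\mu p-p')+\mu Qz=\partial_\theta y,\qquad (\partial_\theta y-By)|_{\theta=0}-Ly=z.$$
Hence $y(t)=u_t$, which proves (10).

Apply $(\mu-A)P$ to (10) and add the homogeneous solution. This gives
$$c'=Ac+(\mu-A)PQz,\qquad c(0)=\xi.\tag{11}$$

**Splitting the remainder.** The function $Gz(t)=u(t)-c(t)(0)$ does not depend on $\xi$. By uniqueness in Lemma 5, $Gz(t)=G_0\big(z(t+\cdot)\big)$, where $G_0:\mathcal B^0_{\eta_1}\to Y$ is bounded.

For $z\in\mathcal B^l_\nu$ with $0\le\nu\le\eta_0$, the map $t\mapsto z(t+\cdot)$ is $C^l$ into $\mathcal B^0_{\eta_1}$. Its derivatives are bounded by $e^{\nu|t|}\|z\|_{l,\nu}$. Hence $G$ commutes with differentiation and is bounded on $\mathcal B^l_\nu$.

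Take $\xi=0$ and $|s|\le\frac12$ in the formula
$$u(s)=S(s+1)u(-1)+\int_{-1}^sS(s-\tau)\big(Lu_\tau+z(\tau)\big)\,d\tau.$$
Norm continuity of $S$, dominated convergence and (11) give
$$|Gz(s)-Gz(0)|\le m(|s|)\,\|z\|_{0,\eta_1},$$
for an increasing function $m$ with $m(0+)=0$. If $\rho_\epsilon$ is a mollifier supported in $[-\epsilon,\epsilon]$, it follows that
$$\|Gz-\rho_\epsilon*Gz\|_{l,\nu}\le m(\epsilon)\|z\|_{l,\nu}\qquad(0\le\nu\le\eta_0).\tag{12}$$

By (2), $\|D\tilde F\|_{\mathcal L(C^0,Y)}\le C_1$ near $0$. Choose $\lambda>0$ with $\lambda C_1e^{\eta_0h}<1$, and then $\epsilon$ with $m(\epsilon)\le\lambda$. Define
$$w(t)=\big(c(t),\ c(t)(0)+(\rho_\epsilon*Gz)(t)\big),\qquad v=\lambda^{-1}(Gz-\rho_\epsilon*Gz),$$
$$H(\varphi,\psi)=\tilde F(\varphi^2+\lambda\psi),$$
where superscripts denote components. Then $u=w^2+\lambda v$, so $H(w_t,v_t)=\tilde F(u_t)$.

Condition (L1) follows from (11) and mollification. Condition (L3) follows from (12), and (H1) holds with $\kappa=\lambda C_1$.

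For (L4), write $v=\rho_{\epsilon'}*v+(v-\rho_{\epsilon'}*v)$. In $\mathcal B^l_{\eta_0}$, the first term is bounded by $C_{\epsilon'}\|z\|_{0,\eta_0}$. By (12), the second is bounded by $Cm(\epsilon')\|z\|_{l,\eta_0}$.

### The neutral case

Put $L=D_1F(0)$ and $N=D_2F(0)$. Consider
$$(u(t)-Nu_t)'=Lu_t+g(t).\tag{13}$$
Since $\|N\|\le\kappa<1$, the integrated form of (13) is uniquely solvable from data in $C^0$, by contraction on short intervals.

Let $g=0$, and let $u_0$ lie in the finite-codimensional subspace $\{\varphi(0)=N\varphi\}$. Write $u=x+y$, where
$$x(t)=Nx_t,\quad x_0=u_0,\qquad\qquad y(t)=Ny_t+\int_0^tLu_\tau\,d\tau,\quad y_0=0.$$
Then $\|x_{mh}\|_0\le\kappa^m\|u_0\|_0$. The map $u_0\mapsto y_{mh}$ is compact, by Arzelà–Ascoli applied to the integral.

So $e^{h\mathcal A}$ has essential spectral radius at most $\kappa$. The semigroup is quasi-compact, and its spectral projection for the unit circle is $P$ [4, §V.3]. Lemma 5 therefore applies to (13).

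Choose $\eta_0\le\eta_1$ with $\kappa e^{\eta_0h}<1$. Define $(\mathbf Lu)(t)=Lu_t$ and $(\mathbf Nu)(t)=Nu_t$. On every $\mathcal B^l_\nu$ with $0\le\nu\le\eta_0$ we have $\|\mathbf N\|<1$. So $\mathbf M=(1-\mathbf N)^{-1}\mathbf L$ is bounded on these spaces.

Put $u=\mathcal U(\xi,(1-\mathbf N)z)$. Since $1-\mathbf N$ is invertible on $\mathcal B^0_\nu$ and $\mathcal B^1_\nu$ and commutes with differentiation, (13) is equivalent to
$$u'=\mathbf Mu+z.\tag{14}$$
Define
$$w(t)=\big(Pu_t,\ u(t),\ \mathbf Mu(t)\big),\qquad v=z,$$
$$H(\varphi,\psi)=F(\varphi^2,\varphi^3+\psi)-L\varphi^2-N\varphi^3.$$

Iterating (14) gives (L1), and (L3) is trivial. We have $D_\varphi H(0,0)=0$ and $D_\psi H=D_2F$, which gives (H1). Finally, $\mathbf M=\mathbf L+\mathbf N\mathbf M$. Hence $u'(t)=F(u_t,u'_t)$ is equivalent to $z(t)=H(w_t,v_t)$.

### Conclusion in both cases

Apply Proposition 4 with a fixed small $\delta$, and let $u(\xi,t)$ and $c(\xi,t)$ be the resulting functions. By (8) and uniqueness,
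$$u(\xi,s+t)=u(c(\xi,s),t),\qquad c(\xi,s+t)=c(c(\xi,s),t).\tag{15}$$
On $O=\{|\xi|<\delta\}$ define
$$\Phi(\xi)(\theta)=\delta\,u(\xi/\delta,\theta),\qquad f(\xi)=\delta\,\partial_tc(\xi/\delta,0).$$

Proposition 4 gives statements 1 and 2. For regularity into $C^1$, use (9) when $B$ is bounded. In case (Neu), use that $u$ is a component of $w$.

By (15), $\delta c(\xi/\delta,\cdot)$ is the solution of $c'=f(c)$ through $\xi$. While it stays in $O$ the cutoff equals $1$, so $\delta u(\xi/\delta,\cdot)$ solves the original equation. In case (Ret) it is a $C^1$ mild solution with continuous forcing, hence classical. This proves statement 3.

Let $u$ be as in statement 4. Put $z(t)=\tilde F(u_t)$ in case (Ret), and $z=u'-\mathbf Mu$ in case (Neu). By Lemma 3 and (2), or by boundedness of $\mathbf M$,
$$\|z\|_{1,0}+\sup_t|Pu_t|\le Cr.$$
By Lemma 5, $u$ is the linear response to $(Pu_0,z)$. If $Cr<\delta\varepsilon$, the cutoff is inactive, and $z/\delta$ is the fixed point belonging to $Pu_0/\delta$. Statement 4 now follows from (15). ∎

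## 6. Proof of Theorem 2

Nearby solutions drift in phase. We remove the drift by a solution-dependent change of time. This creates new state-dependent delays, which our class permits.

### A change of time

Let $T$ be the minimal period. Repeated use of Lemma 3 shows that $\gamma$ is $C^\infty$.

The map $t\mapsto\gamma_t$ embeds $\mathbb R/T\mathbb Z$ in $L^2(I;\mathbb R^n)$. It is injective by forward uniqueness of $C^1$ solutions [21]. It is an immersion because $\gamma'$ is a nonzero periodic solution of
$$y'(t)=DF(\gamma_t)y_t.\tag{16}$$
Nearest-point projection in $L^2$ therefore gives a smooth phase function $\vartheta$ near $\Gamma$, with values in $\mathbb R/T\mathbb Z$ and $\vartheta(\gamma_t)=t$.

Introduce a new time $s(t)$ through
$$\frac{ds}{dt}=a,\qquad\frac{da}{dt}=\vartheta(x_t)-s-2(a-1),\tag{17}$$
where $\vartheta-s$ is represented by a real number near $0$. Write $x(t)=X(s(t))$, and regard $a$ as a function of $s$. Use segments of length $2h$ for $X$ and $a$. Then $x_t=\Theta(X_s,a_s)$, where
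$$\Theta(X,a)(\theta)=X(\sigma(\theta)),\qquad\int_0^{\sigma(\theta)}\frac{d\tau}{a(\tau)}=\theta.$$
The equations become
$$a\,X'=F(\Theta(X_s,a_s)),\qquad a\,a'=\vartheta(\Theta(X_s,a_s))-s-2(a-1).$$
For $U=(X-\gamma,a-1)$ this is a $T$-periodic equation
$$U'(s)=\mathcal F(s,U_s),\qquad\mathcal F(s,0)=0.\tag{18}$$

By the implicit function theorem, $\Theta$ maps $C^j$ families with $|a-1|<\frac12$ to $C^j$ families. The derivatives of the image, up to order $j$, are polynomial expressions in $1/a$ and in derivatives of $(X,a)$ up to order $j$, evaluated at $\sigma(\theta)$ or integrated up to $\sigma(\theta)$. So the jet of the image depends continuously on the jet of $(X,a)$. By both parts of Lemma 3, $\mathcal F$ is mildly $C^j$ for every $j$.

### Applying Proposition 4

Put $L(s)=D\mathcal F(s,0)$. The map $(s,\varphi)\mapsto\partial_s^iL(s)\varphi$ is continuous on $\mathbb R\times C^i$. Hence $H(s,\varphi)=\mathcal F(s,\varphi)-L(s)\varphi$ is also mildly $C^j$ for every $j$.

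The period map of $U'=L(s)U_s$ has a compact power, so Lemma 5 applies to $U'=L(s)U_s+z$. Let $P$ now denote its center projection and $E$ its center space. Put $U=\mathcal U(\xi,z)$.

The segments $\mathcal U(\xi,0)_s$ with $|\xi|=1$ and $0\le s\le T$ form a compact set not containing $0$. So there is a map $\Pi$, consisting of finitely many point evaluations, with
$$|\xi|\le C\,|\Pi\,\mathcal U(\xi,0)_s|\qquad(0\le s\le T).\tag{19}$$
Take $c(s)=\Pi U_s$, $w=(c,U)$ and $V=\{0\}$. Let $H$ act on the second component of $w$.

Conditions (L3) and (L4) are trivial, and differentiating the linear equation gives (L1). For $s\in[0,T]$, (19) gives $|\xi|\le C(|c(s)|+\|z\|_{0,0})$. Then (L1) gives (L2) for these $s$, and periodicity gives it for all $s$.

We check (H1) and (H2), with $\kappa=0$, according to the order $j$.

- For $j\ge2$, use the factor $\delta^{j-1}$, local boundedness and periodicity.
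- For $j=1$, the map $\partial_s^iDH(s,\varphi)\varphi_1$ is continuous on $\mathbb R\times C^{i+1}\times C^i$ and vanishes at $\varphi=0$. The unit ball of $C^{i+1}$ is relatively compact in $C^i$. Hence $|\partial_s^iDH(s,\delta\varphi)\varphi_1|\le o(1)\|\varphi_1\|_{i+1}$ for $i\le k$, uniformly for $\|\varphi\|_{k+1}\le R$.
- For $j=0$, apply this last bound to $\partial_s^iH_\delta(s,\varphi)=\int_0^1\partial_s^iDH(s,\lambda\delta\varphi)\varphi\,d\lambda$.

These checks hold for every $k$. Apply Proposition 4 at order $k+1$ to obtain a $C^{k+1}$ function $U(\xi,s)$. By uniqueness,
$$U(\xi,s+T)=U(g(\xi),s),\qquad g(\xi)=PU(\xi)_T.$$
The map $g$ is a $C^{k+1}$ diffeomorphism fixing $0$, with inverse $\xi\mapsto PU(\xi)_{-T}$.

Let $\mathcal M$ be the quotient of $E\times\mathbb R$ by $(\xi,s+T)\sim(g(\xi),s)$. Near the circle $\{\xi=0\}$ define
$$\iota(\xi,s)=\Theta\big((\gamma_s,1)+\delta U(\xi)_s\big).$$
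This is a $C^k$ map into $C^1$, and $\iota(0,s)=\gamma_s$. Near the circle the cutoff equals $1$. So $\iota$ maps integral curves of the vector field $a\,\partial_s$, where $a=1+\delta U^{n+1}(\xi,s)$, to solutions of $x'=F(x_t)$.

### The map $\iota$ is an embedding

The derivative of $\Theta$ at $(\gamma_s,1)$ sends $(\varphi,b)$ to
$$\theta\mapsto\varphi(\theta)+\gamma'(s+\theta)\int_0^\theta b.$$
Given functions $(u,b)$ on $\mathbb R$, choose $\beta$ with $\beta'=b$ and put $y=u+\beta\gamma'$. Then
$$D\Theta(u_s,b_s)=y_s-\beta(s)\gamma_s'.\tag{20}$$
Substitute this in the linearization of (18), using $DF(\gamma_s)\gamma'_s=\gamma''(s)$ and $D\vartheta(\gamma_s)\gamma_s'=1$. We find that $(u,b)$ solves it exactly when $y$ solves (16) and
$$\beta''+2\beta'+\beta=D\vartheta(\gamma_s)y_s.\tag{21}$$

Let $\mathcal Y$ be the $d$-dimensional space of polynomially bounded solutions of (16) on $\mathbb R$. For $y\in\mathcal Y$, equation (21) has exactly one polynomially bounded solution $\beta$. The map $y\mapsto(y-\beta\gamma',\beta')$ is therefore onto the space $\{\mathcal U(\xi,0):\xi\in E\}$, and its kernel is $\mathbb R\gamma'$. Thus $\dim E=d-1$ and $\dim\mathcal M=d$.

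By Proposition 4(3), formula (20) and $\partial_s\iota(0,s)=\gamma_s'$, the range of $D\iota(0,s)$ is $\{y_s:y\in\mathcal Y\}$. This is the $d$-dimensional center Floquet space. So $\iota$ is an immersion along the compact circle, and it is injective on that circle. It therefore embeds a neighbourhood of the circle.

### Nearby solutions lie on the manifold

Let $x$ be a solution on $\mathbb R$ that stays within $C^1$-distance $r$ of $\Gamma$. A continuous lift $\phi(t)$ of $\vartheta(x_t)$ satisfies $\phi'=1+O(r)$ and $\|x_t-\gamma_{\phi(t)}\|_1=O(r)$. Put
$$s(t)=t+\int_0^\infty\tau e^{-\tau}\big(\phi(t-\tau)-(t-\tau)\big)\,d\tau.$$
This solves (17), and $s-\phi$, $s'-1$ and $s''$ are all $O(r)$, uniformly in $t$.

We obtain a solution $\tilde U$ of (18) with $\|\tilde U\|_{1,0}=O(r)$. Its forcing $H(s,\tilde U_s)$ tends to zero in $\mathcal B^1_0$ as $r\to0$. For small $r$, uniqueness in Proposition 4 applies to every translate of $\tilde U/\delta$ by a multiple of $T$. Hence each $x_t$ equals $\iota(\xi,s)$ for some $s\in[0,T]$ and some $\xi=O(r/\delta)$. ∎

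## 7. Normal forms

Theorem 1 justifies the normal form computations of [17] to every finite order. It also supplies the $C^3$ center manifold whose absence is noted in [2]. We record the argument, which extends the Hopf formula of [18] to all the equations of Theorem 1.

Let $F$ be mildly $C^j$ for all $j$. Put $\hat F(\varphi)=F(\varphi)$ in case (Ret). In case (Neu) put $\hat F(\varphi)=F(\varphi,\varphi')$ and $B=0$. Statement 3 of Theorem 1 gives the homological equations
$$\partial_\theta\Phi(\xi)=D\Phi(\xi)f(\xi),\qquad\partial_\theta\Phi(\xi)(0)=B\Phi(\xi)(0)+\hat F(\Phi(\xi)).\tag{22}$$
For $k$ large, Lemma 3 and the closedness of $B$ allow us to differentiate (22) to any prescribed order. So the Taylor coefficients of $\Phi$ and $f$ satisfy the equations obtained by formal expansion with the forms $F_j=D^j\hat F(0)$.

**Corollary 6.** Put $\Delta(\lambda)y=\lambda y-By-F_1(e^{\lambda\cdot}y)$. Suppose the critical spectrum is a simple pair $\pm i\omega_0\ne0$, with eigenfunction $\psi=e^{i\omega_0\theta}y_0$. Let $p$ be a functional with $p\Delta(i\omega_0)=0$ and $p\Delta'(i\omega_0)y_0=1$. Then the flow on the center manifold has the normal form
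$$\zeta'=i\omega_0\zeta+c_1\zeta|\zeta|^2+O(|\zeta|^4),$$
where
$$c_1=\tfrac12\,p\big[F_3(\psi,\psi,\bar\psi)+F_2(\Phi_{20},\bar\psi)+2F_2(\psi,\Phi_{11})\big],$$
$$\Phi_{20}=e^{2i\omega_0\theta}\Delta(2i\omega_0)^{-1}F_2(\psi,\psi),\qquad\Phi_{11}=\Delta(0)^{-1}F_2(\psi,\bar\psi).$$

*Proof.* Put the planar field $f$ in Poincaré normal form. Write the Taylor terms of $\Phi$ as $\Phi_{jl}\zeta^j\bar\zeta^l/(j!\,l!)$. The quadratic terms of (22) give $\Phi_{20}$ and $\Phi_{11}$.

At order $\zeta^2\bar\zeta$, the first equation gives $\Phi_{21}=e^{i\omega_0\theta}(y_1+2c_1\theta y_0)$ for some $y_1$. The second says that $\Delta(i\omega_0)y_1+2c_1\Delta'(i\omega_0)y_0$ equals the bracket above. Apply $p$. ∎
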